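# Asymptotic stability and internal modes of chiral matter-wave solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bright solitons of a one-dimensional condensate coupled to a density-dependent gauge potential. Their stability depends on a single number, $\epsilon=2a_1N/\hbar$, where $a_1$ is the gauge-field strength and $N$ the atom number. We characterise the Bogoliubov-de Gennes spectrum for every $\epsilon\neq0$. It is real and has no embedded eigenvalues, but it does not always coincide with the Gross-Pitaevskii spectrum: internal modes emerge at thresholds $\epsilon_1\le\epsilon_2\le\dots$, with $20<\epsilon_1<22$, and their number grows as $|\epsilon|^{1/3}$. For all $0<|\epsilon|<\epsilon_1$ we prove that the soliton is asymptotically stable under the full nonlinear dynamics, for arbitrary small perturbations of finite energy.

## I. Introduction

A soliton can be stable in three senses of increasing strength. It is linearly stable if no small excitation grows exponentially, orbitally stable if a perturbed soliton stays close to its original shape, and asymptotically stable if it sheds the perturbation and settles into a nearby soliton. The last property depends on fine features of the excitation spectrum, such as internal modes and band-edge resonances [1]. For finite-energy perturbations it fails in the Gross-Pitaevskii equation, which has periodic two-soliton states arbitrarily close to a single soliton (see the discussion in Ref. [2]).

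Chiral solitons arose in a model of one-dimensional anyons [3]. They were later predicted in condensates with a density-dependent gauge potential [4], and have been observed in an optically dressed gas [5]. Dingwall and Öhberg [6] examined their linear stability using numerical diagonalisation, explicit zero modes and an argument of Vakhitov-Kolokolov type. They concluded that the spectrum is real and reduces to that of the Gross-Pitaevskii soliton. The strongest nonlinear result known to us is orbital stability, which is the case $b=-3/16$ of Hayashi's Theorem 1.4 in Ref. [7].

Asymptotic stability is known for the integrable derivative Schrödinger equation with generic localised data [8], but the chiral model is not integrable. For perturbations of the Gross-Pitaevskii equation without derivative terms, Martel [2] proved it using the virial estimates of Kowalczyk, Martel and Muñoz [9]. Cuccagna and Maeda [10] combined a virial estimate with a smoothing estimate for the cut-off perturbation, and we adopt their strategy. The current nonlinearity poses two further difficulties. It contains a derivative, and at the couplings considered here it is not a small perturbation of a solvable problem.

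In this paper we prove asymptotic stability of chiral solitons up to the coupling at which the first internal mode appears. After describing the model in Sec. II, we reduce the Bogoliubov-de Gennes equations to a scalar problem in Sec. III and analyse its spectrum in Sec. IV (Theorem 1). This confirms the reality of the spectrum found in Ref. [6], and shows that the agreement with the Gross-Pitaevskii spectrum ends at a finite coupling. We treat the nonlinear dynamics in Sec. V (Theorem 2) and conclude in Sec. VI. Three technical steps are given in the appendices.

## II. The model

In a frame moving at velocity $v_0$, the condensate obeys [4,6]

$$
i\hbar\varphi_t=\Big[-\frac{\hbar^2}{2m}\partial_x^2-\frac{2a_1\hbar}{m}\operatorname{Im}(\bar\varphi\varphi_x)+\tilde g|\varphi|^2\Big]\varphi,\qquad \tilde g=g_{\rm 1D}-2a_1v_0 .
$$

For $\tilde g<0$ there is a soliton of $N$ atoms, with width $\ell=-2\hbar^2/(m\tilde gN)$. Measuring length in units of $\ell$, time in units of $2m\ell^2/\hbar$ and amplitude in units of $\sqrt{N/2\ell}$ gives

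$$
i\psi_t+\psi_{xx}+(2\rho+\epsilon j)\psi=0,\qquad \rho=|\psi|^2,\quad j=\operatorname{Im}(\bar\psi\psi_x),\quad \epsilon=\frac{2a_1N}{\hbar}. \tag{1}
$$

The soliton becomes $e^{it}Q$. Throughout, $Q=\operatorname{sech}x$ and $T=\tanh x$. The main example of Ref. [6] has $\epsilon=2$.

### A. Conservation laws

With $V=2\rho+\epsilon j$, Eq. (1) gives $j_t+(2|\psi_x|^2-\frac12\rho_{xx})_x=\rho V_x$ together with the continuity equation. Since $\rho j_x=-\frac14(\rho^2)_t$, we obtain

$$
\rho_t+2j_x=0,\qquad J_t+\big(2|\psi_x|^2-\tfrac12\rho_{xx}-\rho^2\big)_x=0,\qquad J=j+\tfrac\epsilon4\rho^2 . \tag{2}
$$

The mass $M=\int\rho$ and the energy $E=\int(|\psi_x|^2-\rho^2)$ are conserved, and neither contains $\epsilon$.

A boost, a rescaling and possibly a reflection turn Eq. (1) into Eq. (1.1′) of Ref. [7] with $b=-3/16$. It is therefore globally well posed in $H^1(\mathbb R)$, with continuous dependence and persistence of regularity [7,11]. The laws (2) hold for $H^1$ solutions by approximation.

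Weinstein's coercivity estimate [12] states that, near the orbit of $Q$, the squared $H^1$ distance to that orbit is at most $C(|\Delta(E+M)|+|\Delta M|^2)$. Here $\Delta$ denotes the difference from the value at $Q$. As $Q$ is a critical point of $E+M$, for every $\epsilon$ and small $\delta=\|\psi(0)-Q\|_{H^1}$ we have

$$
\sup_t\inf_{\gamma,\sigma}\|e^{-i\gamma}\psi(t,\cdot+\sigma)-Q\|_{H^1}\le C\delta . \tag{3}
$$

### B. Chiral solitons

A boost to velocity $2p$ replaces the coefficient $2$ in Eq. (1) by $\nu=2+\epsilon p$. The solitons near $e^{it}Q$ are therefore

$$
e^{ipx+i(\beta^2-p^2)t}\phi_{\beta,p}(x-2pt),\qquad \phi_{\beta,p}(x)=\beta\sqrt{2/\nu}\;Q(\beta x),
$$

up to phase and translation, with $(\beta,p)$ near $(1,0)$.

## III. Bogoliubov-de Gennes equations

We identify a perturbation $u=u_1+iu_2$ with the vector $(u_1,u_2)$ and write $\langle u,v\rangle=\int(u_1v_1+u_2v_2)$, extended bilinearly to complex vectors. Linearising about $\phi=\phi_{\beta,p}$ in its rest frame gives $u_t=\mathcal L_{\beta,p}u$, where

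$$
\mathcal L_{\beta,p}u=\big(L_-u_2,\;-L_+u_1+\epsilon\phi(\phi u_2'-\phi'u_2)\big),
$$

with $L_-=-\partial^2+\beta^2-\nu\phi^2$ and $L_+=L_--2\nu\phi^2$. The range of $\mathcal L_{\beta,p}$ is orthogonal to

$$
\xi_1=(\phi,0),\qquad \xi_2=(\tfrac\epsilon2\phi^3,-\phi'). \tag{4}
$$

This follows from $L_-\phi=L_+\phi'=0$ and $\frac12L_-(\phi^3)+(\phi^2\phi')'+\phi\phi'^2=0$.

In the rest of this section and in Sec. IV we set $(\beta,p)=(1,0)$ and $\mathcal L=\mathcal L_{1,0}$. The Bogoliubov-de Gennes equations read $\mathcal Lu=-i\lambda u$, where $\lambda$ is the excitation energy in units of $\hbar^2/2m\ell^2$. An *internal mode* is an $L^2$ solution with $0<\lambda<1$. An *edge resonance* is a nonzero bounded solution with $\lambda=1$. Complex conjugation exchanges $\lambda$ and $-\lambda$ when $\lambda$ is real.

**Theorem 1.** *There is a sequence $0<\epsilon_1\le\epsilon_2\le\dots\to\infty$ such that the following hold for every $\epsilon\ne0$.*

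*(i) The spectrum in $\lambda$ is real. It consists of the continuum $|\lambda|\ge1$, the eigenvalue $0$ with algebraic multiplicity four, and the pairs $\pm\lambda$ given by the internal modes.*

*(ii) No eigenvalue lies in the continuum.*

*(iii) An edge resonance exists if and only if $|\epsilon|=\epsilon_n$ for some $n$.*

*(iv) The number of linearly independent internal modes is $\mathsf n(\epsilon)=\#\{n:\epsilon_n<|\epsilon|\}$.*

*(v) One has $20<\epsilon_1<22$, and*

$$
\mathsf n(\epsilon)\sim\frac{\Gamma(1/3)}{2\sqrt\pi\,\Gamma(5/6)}\,|\epsilon|^{1/3}\qquad(|\epsilon|\to\infty).
$$

The thresholds are the reciprocals of the positive eigenvalues of an explicit compact operator, constructed in Sec. IV B.

We begin with the zero modes. Variations of the four soliton parameters give

$$
e_1=(Q+xQ',0),\quad e_2=(-\tfrac\epsilon4Q,\,xQ),\quad e_3=(0,Q),\quad e_4=(Q',0).
$$

Since $\ker L_-=\mathbb CQ$ and $\ker L_+=\mathbb CQ'$, the kernel of $\mathcal L$ is spanned by $e_3$ and $e_4$. Moreover, $\mathcal Le_1=2e_3$ and $\mathcal Le_2=-2e_4$. Set $\xi_3=e_3$ and $\xi_4=e_4$. By parity the matrix $\langle\xi_j,e_k\rangle$ is block diagonal, with blocks

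$$
\begin{pmatrix}1&-\epsilon/2\\ \epsilon/2&1-\epsilon^2/6\end{pmatrix},\qquad\begin{pmatrix}2&0\\0&2/3\end{pmatrix}. \tag{5}
$$

The first block has determinant $1+\epsilon^2/12\neq0$. Hence no element of $\ker\mathcal L^2\setminus\ker\mathcal L$ lies in the range of $\mathcal L$, and the generalised kernel is the span of $e_1,\dots,e_4$.

For $\lambda\ne0$ we use the factorisation of Chang, Gustafson, Nakanishi and Tsai [13]. Let $S=Q\partial Q^{-1}=\partial+T$. Then $S^*S=L_-$, $SS^*=1-\partial^2$, $SQ^2=Q\partial Q$ and $SQ^2S^*=-Q\partial^2Q$, so that

$$
SL_+S^*=(1-\partial^2)^2+4\partial Q^2\partial+4Q^2-8Q^4=L_-^2 .
$$

The current term in $\mathcal L$ equals $\epsilon Q^2Su_2$. The function $f=Su_2$ therefore satisfies the scalar equation

$$
D(\lambda)f:=\big(L_-^2-\epsilon\lambda B-\lambda^2\big)f=0,\qquad B=-iQ\partial Q . \tag{6}
$$

Conversely, a solution $f$ gives back $u_1=(i/\lambda)S^*f$ and $u_2=(i/\lambda)(\epsilon Q^2f-L_+u_1)$. This bijection preserves both square integrability and boundedness, because solutions of these differential equations pass either property on to their derivatives.

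The operator $B$ is symmetric, with quadratic form $b[f]=\operatorname{Im}\int Q^2\bar ff'\,dx$.

## IV. Stability spectrum

The operator $\mathcal L$ is a relatively compact perturbation of its constant-coefficient limit. Its essential spectrum is thus given by real $\lambda$ with $|\lambda|\ge1$, and the remaining spectrum consists of isolated eigenvalues. An eigenfunction with $\lambda\neq0$ satisfies

$$
\lambda^2\|f\|_2^2+\epsilon\lambda\, b[f]-\|L_-f\|_2^2=0 .
$$

This real quadratic has nonnegative discriminant, so $\lambda$ is real. Together with Sec. III this proves (i).

### A. Continuous spectrum

Embedded eigenvalues have been excluded for one-dimensional ground states without derivative terms by a sign argument [14]. Here we use analytic continuation instead.

In the variable $T$ we have $\partial=(1-T^2)\partial_T$ and $Q^2=1-T^2$. Equation (6) is then Fuchsian, with singular points $\pm1$ and $\infty$. At $T=\pm1$ the local solutions behave as $(1\mp T)^{r/2}$, where $(1-r^2)^2=\lambda^2$.

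Let $\lambda\ge1$ and $\kappa=\sqrt{1+\lambda}$. The only root with positive real part is $r=\kappa$. An $L^2$ solution must therefore be a multiple of the corresponding Frobenius series at each end. It has the form $f=(1-T^2)^{\kappa/2}g(T)$, with $g$ holomorphic near $[-1,1]$. The equation for $g$ has no other finite singular point, so $g$ is entire. Since infinity is a regular singular point, $g$ is a polynomial.

As $T\to\infty$, one has $BT^s=O(T^{s+3})$ and

$$
L_-^2T^s=(s-1)(s+1)(s+2)(s+4)\,T^{s+4}+O(T^{s+2}).
$$

If $g\neq0$, this forces $\kappa+\deg g\in\{1,-1,-2,-4\}$, which is impossible because $\kappa\ge\sqrt2$. This proves (ii).

### B. Band edge

The quadratic form of $D(1)$ is $h_\epsilon=h_0-\epsilon b$, where

$$
h_0[f]=\int\big(|f''|^2+(2-4Q^2)|f'|^2+(4Q^2-8Q^4)|f|^2\big)dx .
$$

We consider it on the space $\mathcal H=\{f:f'\in H^1\}$, with squared norm $\int(|f''|^2+2|f'|^2+Q^2|f|^2)$. The form $b$ is compact on $\mathcal H$, and $h_0$ differs from the squared norm by a compact form. Smooth functions of compact support are dense in $\mathcal H$. So are polynomials in $T$, by approximation in $C^2[-1,1]$.

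At $\lambda=1$ the solutions of Eq. (6) behave at each end as $1$, $x$ or $e^{\pm\sqrt2x}$. The null vectors of $h_\epsilon$ in $\mathcal H$ are therefore exactly the edge resonances.

For a polynomial $f$, expand in Legendre polynomials as $f=\sum_n(2n+1)c_nP_n(T)$. We have $L_--1=Q^2\mathcal A$, where

$$
\mathcal A=-\partial_T(1-T^2)\partial_T-2,\qquad \mathcal AP_n=d_nP_n,\qquad d_n=(n-1)(n+2).
$$

From $L_-^2-1=(L_--1)^2+2(L_--1)$ it follows that

$$
h_0[f]=\int_{-1}^1(1-T^2)|\mathcal Af|^2dT+2\int_{-1}^1\bar f\mathcal Af\,dT .
$$

We now use the standard identities

$$
(2n+1)P_n=P_{n+1}'-P_{n-1}',\qquad \int_{-1}^1(1-T^2)P_m'P_n'\,dT=\alpha_m\delta_{mn},
$$

$$
(2n+1)\big[(1-T^2)P_n'-TP_n\big]=n^2P_{n-1}-(n+1)^2P_{n+1},
$$

where $\alpha_m=2m(m+1)/(2m+1)$. They give

$$
h_0=\sum_{m\ge1}\alpha_m|d_{m-1}c_{m-1}-d_{m+1}c_{m+1}|^2+4\sum_{n\ge0}(2n+1)d_n|c_n|^2,
$$

$$
b=4\sum_{n\ge1}n^2\operatorname{Im}(\bar c_{n-1}c_n).
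$$

The two lowest modes can be separated exactly. Put $z=c_0-4c_2$. The terms of $h_0$ containing $c_0$ are

$$
\tfrac43|2c_0+4c_2|^2-8|c_0|^2=-\tfrac83|z|^2+64|c_2|^2 .
$$

The coefficient $c_1$ is absent from $h_0$, and the terms of $b$ containing $c_0$ or $c_1$ add up to $4\operatorname{Im}(\bar zc_1)$. Write $f=z+3c_1T+f_0$, so that $f_0$ belongs to the closed subspace $\mathcal H_0=\{z=c_1=0\}$. Then

$$
h_\epsilon[f]=-\tfrac83|z|^2-4\epsilon\operatorname{Im}(\bar zc_1)+h_\epsilon[f_0], \tag{7}
$$

and by density this holds on all of $\mathcal H$. For $\epsilon\ne0$ the first two terms form a nondegenerate form in $(z,c_1)$ with one positive and one negative direction. This is how the gauge field removes the Gross-Pitaevskii resonance $f=T$.

On $\mathcal H_0$, introduce $r_n=i^{-n}d_nc_n$ for $n\ge2$, and $s_m=r_{m-1}+r_{m+1}$. The forms become

$$
h_0=\sum_{n\ge2}q_n|r_n|^2+\sum_{m\ge3}\alpha_m|s_m|^2,\qquad b=\sum_{n\ge3}\frac{4n^2}{d_{n-1}d_n}\operatorname{Re}(\bar r_{n-1}r_n), \tag{8}
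$$

where $q_2=9$, $q_3=26/5$, and $q_n=4(2n+1)/d_n$ for $n\ge4$.

By density, $h_0\ge\sum q_n|r_n|^2$ on $\mathcal H_0$. Thus $h_0$ is positive definite there. Being a compact perturbation of the squared norm, it defines an equivalent scalar product. In this scalar product $b$ is represented by a compact self-adjoint operator $K$, whose spectrum is symmetric because $r_n\to(-1)^nr_n$ reverses the sign of $b$.

We define $1/\epsilon_1\ge1/\epsilon_2\ge\dots$ to be the positive eigenvalues of $K$, repeated according to multiplicity. By Eq. (7), $h_\epsilon$ has a null vector exactly when $|\epsilon|$ is one of the $\epsilon_n$, which proves (iii). Its negative index, that is, the maximal dimension of a subspace on which it is negative, equals $1+\mathsf n(\epsilon)$.

### C. Discrete spectrum

For $0<\lambda\le1$, consider the self-adjoint operator

$$
\lambda^{-1}D(\lambda)=\lambda^{-1}L_-^2-\epsilon B-\lambda .
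$$

Its min-max values $\Lambda_1\le\Lambda_2\le\dots$ are continuous and strictly decreasing in $\lambda$. For $\lambda<1$ its essential spectrum is strictly positive, so the internal modes are counted by the zeros of the $\Lambda_k$ in $(0,1)$.

The test function $Q$ gives $\Lambda_1\le-\lambda<0$. For small $\lambda$ we have $\Lambda_2>0$, because $D(0)=L_-^2$ has a simple zero eigenvalue and the rest of its spectrum lies in $[1,\infty)$. Hence each $\Lambda_k$ with $k\ge2$ has one zero in $(0,1)$ if $\Lambda_k(1)<0$, and none otherwise.

The number of negative $\Lambda_k(1)$ is the negative index of $h_\epsilon$ on $H^2$, which by density is $1+\mathsf n(\epsilon)$. This proves (iv). Part (v) is derived from Eq. (8) in Appendices A and B.

## V. Asymptotic stability

We now return to the nonlinear equation and decompose its solution as

$$
\psi(t,x+\sigma(t))=e^{i\gamma(t)+ip(t)x}\big[\phi_{\beta(t),p(t)}(x)+u(t,x)\big]. \tag{9}
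$$

**Theorem 2.** *Let $0<|\epsilon|<\epsilon_1$. This includes every $0<|a_1|N/\hbar\le10$. There are $\delta_0,C>0$ such that, whenever $\delta=\|\psi(0)-Q\|_{H^1}\le\delta_0$, the solution has a decomposition (9) with $C^1$ parameters and*

$$
\sup_{t\ge0}\|u\|_{H^1}^2+\int_0^\infty\!\!\int Q^{1/2}\big(|u|^2+|u_x|^2\big)\,dx\,dt\le C\delta^2 . \tag{10}
$$

*As $t\to\infty$, the pair $(\beta,p)$ converges to a limit $(\beta_+,p_+)$ within $C\delta$ of $(1,0)$, the velocity $\dot\sigma$ tends to $2p_+$, and*

$$
e^{-i\gamma(t)}\psi(t,x+\sigma(t))\to e^{ip_+x}\phi_{\beta_+,p_+}(x)
$$

*uniformly on bounded intervals.*

No symmetry or spatial localisation of the perturbation is assumed.

The proof uses a large length $A\ge8$, fixed before $\delta_0$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\epsilon$. We write $\langle x\rangle=\sqrt{1+x^2}$ and define

$$
\zeta=Q^{1/A},\qquad w=\zeta u,\qquad Y=\|Q^{1/4}u\|_2,\qquad X=\|w_x\|_2+Y .
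$$

Integrating $w_x$ gives $|w|\lesssim\langle x\rangle^{1/2}X$. Also, $\zeta u_x=w_x+A^{-1}Tw$, and $\zeta\ge e^{-2}$ on $|x|\le2A$. Consequently,

$$
\|Q^{1/4}u_x\|_2+\|u_x\|_{L^2(|x|\le2A)}+A^{-1}\|u\|_{L^2(|x|\le2A)}+A\|Q^{1/4}u\|_{L^2(|x|\ge A)}\lesssim X . \tag{11}
$$

### A. Modulation equations

We fix the parameters by requiring $\langle u,\xi_j\rangle=0$ for $j=1,\dots,4$. Here $\xi_1,\xi_2$ are given by Eq. (4) at the current values of $(\beta,p)$, while $\xi_3=e_3$ and $\xi_4=e_4$ stay fixed. The matrix (5) is invertible, so Eq. (3) and the implicit function theorem provide $C^1$ parameters with

$$
\|u\|_{H^1}+|\beta-1|+|p|\lesssim\delta .
$$

In particular $X\lesssim\delta$. The profile $\phi$ and its derivatives, multiplied by any fixed polynomial, are $O(Q^{1/2})$. They differ from their values at $(1,0)$ by $O(\delta Q^{1/2})$.

Set $m_3=\beta^2-p^2+p\dot\sigma-\dot\gamma$, $m_4=\dot\sigma-2p$ and $\mathcal G=im_3+m_4\partial-i\dot px$. The field $\Psi=\phi+u$ satisfies

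$$
\Psi_t=W(\Psi):=i\big[\Psi_{xx}-\beta^2\Psi+(\nu|\Psi|^2+\epsilon j(\Psi))\Psi\big]+\mathcal G\Psi .
$$

Therefore

$$
u_t=\mathcal L_{\beta,p}u+\mathcal N+\mathcal Gu+Z,\qquad Z=W(\phi)-\phi_t=\mathcal G\phi-\phi_t, \tag{12}
$$

where the terms of higher order obey $|\mathcal N|\lesssim|u|(|u|+|u_x|)$.

Let $\mathsf m=|\dot\beta|+|\dot p|+|m_3|+|m_4|$, and differentiate the orthogonality conditions. The contributions of $\mathcal N$, $\mathcal Gu$ and $\dot\xi_j$ are $O(XY+\mathsf mY)$.

For $j=1,2$ we have $\langle\mathcal L_{\beta,p}u,\xi_j\rangle=\langle i\phi,\xi_j\rangle=\langle\phi',\xi_j\rangle=0$. The first block of (5) then gives $|\dot\beta|+|\dot p|\lesssim XY+\mathsf mY$. For $j=3,4$ we find

$$
m_j\|e_j\|_2^2=-\langle\mathcal Lu,e_j\rangle+O(\delta Y+\delta\mathsf m).
$$

Let $\Pi$ be the orthogonal projection onto $\ker\mathcal L$. For small $\delta$ these relations imply

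$$
\mathsf m\lesssim Y,\qquad|\dot\beta|+|\dot p|\lesssim XY,\qquad|Z+\Pi\mathcal Lu|\lesssim\delta Y\,Q^{1/2}. \tag{13}
$$

### B. Virial estimate

The virial functional of Refs. [2,9] is built on the ordinary current. In the present model it would produce a term of size $\epsilon\,xQ^2|u_x|^2$, which cannot be absorbed at large coupling. We avoid this term by using the chiral momentum density $J$.

Let $\Phi=\int_0^x\zeta^2$, so that $|\Phi|\lesssim\min(|x|,A)$, and let $\mathcal I(\Psi)=\int\Phi J(\Psi)$. In the moving frame, Eq. (2) gives $\frac d{dt}\mathcal I(\Psi)=\mathcal F(\Psi)$, where

$$
\mathcal F(\Psi)=\int\Big[2\Phi'|\Psi_x|^2-\tfrac12\Phi'''|\Psi|^2-\tfrac\nu2\Phi'|\Psi|^4-m_4\Phi'J(\Psi)-\dot p\,\Phi|\Psi|^2\Big].
$$

At fixed parameters, the same computation gives $\mathcal I'(\Psi)W(\Psi)=\mathcal F(\Psi)$ for every Schwartz function $\Psi$. Evaluating this identity and its derivative at $\phi$ yields

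$$
\mathcal F(\phi)+\mathcal F'(\phi)u=\mathcal I'(\phi)\big[W(\phi)+W'(\phi)u\big]+\mathcal I''(\phi)[W(\phi),u], \tag{14}
$$

which extends to $u\in H^1$ by density.

Define $I=\mathcal I(\phi+u)-\mathcal I(\phi)-\mathcal I'(\phi)u$, which satisfies $|I|\lesssim A\delta^2$. Its derivative is

$$
\dot I=\mathcal F(\Psi)-\mathcal I'(\phi)W(\Psi)-\mathcal I''(\phi)[\phi_t,u].
$$

By Eq. (14), this equals

$$
\dot I=\mathcal F_2-\mathcal I'(\phi)\mathcal N+\mathcal I''(\phi)[Z,u],
$$

where $\mathcal F_2$ collects the terms of $\mathcal F(\phi+u)$ of degree at least two in $u$. Moving derivatives onto $\phi$ and $Z$ shows that the last two terms are $O(XY)$, uniformly in $A$.

Since $(\ln\zeta)''=-Q^2/A$, the leading part of $\mathcal F_2$ is

$$
\int\big(2\zeta^2|u_x|^2-\tfrac12(\zeta^2)''|u|^2\big)=2\|w_x\|_2^2-A^{-1}\int Q^2|w|^2 .
$$

The remaining terms of $\mathcal F_2$ are bounded by a constant times

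$$
Y^2+\int\zeta^2|u|^4+|m_4|\,\|w\|_2\|w_x\|_2+A\delta^2|\dot p| .
$$

We treat the quartic term as in Ref. [9]. The primitive $\int_0^x\zeta^{-2}$ is $O(A\zeta^{-2})$, so an integration by parts gives

$$
\int\zeta^{-2}|w|^4\lesssim A\int\zeta^{-2}|w|^3|w_x|\le A\|u\|_\infty\Big(\int\zeta^{-2}|w|^4\Big)^{1/2}\|w_x\|_2 .
$$

Thus $\int\zeta^2|u|^4\lesssim A^2\delta^2X^2$. Using Eq. (13), we obtain $\dot I\ge X^2-CY^2$ once $A\delta$ is small. For every $\tau>0$, therefore,

$$
\int_0^\tau X^2dt\lesssim A\delta^2+\int_0^\tau Y^2dt . \tag{15}
$$

### C. Smoothing estimate

Theorem 1 enters through the following bound, proved in Appendix C. In it, the $\xi_j$ are evaluated at $(\beta,p)=(1,0)$.

**Lemma.** *Let $0<|\epsilon|<\epsilon_1$ and $\mathcal M=(1-\Pi)\mathcal L$. For every real $\lambda$ and every compactly supported $v\in H^2(\mathbb R;\mathbb C^2)$,*

$$
\|Q^{1/4}v\|_2\lesssim\|(\mathcal M+i\lambda)v\|_1+\sum_{j=1}^4|\langle v,\xi_j\rangle| . \tag{16}
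$$

*The constant is independent of $\lambda$ and of the support.*

Let $\chi(x)=\chi_0(x/A)$, where $\chi_0$ is a smooth cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$. For $\tau>2$, choose a smooth $\eta(t)\in[0,1]$ supported in $[0,\tau]$, with $\eta=1$ on $[1,\tau-1]$ and $|\eta'|\le2$. By Eq. (12), the function $v=\eta\chi u$ satisfies $v_t-\mathcal Mv=F$, with

$$
F=\eta'\chi u+\eta\Big\{[\chi,\mathcal L]u+\chi\big[(\mathcal L_{\beta,p}-\mathcal L)u+\mathcal N+\mathcal Gu\big]+\big(\chi Z+\Pi\mathcal L\chi u\big)\Big\}.
$$

We estimate the three terms in braces in the norm $\|\langle x/A\rangle\,\cdot\,\|_2$, using Eqs. (11) and (13).

1. The commutator is bounded pointwise by $|\chi'|(|u_x|+Q^2|u|)+|\chi''||u|$, up to a constant. Its norm is $O(A^{-1}X)$.
2. The operator $\mathcal L_{\beta,p}-\mathcal L$ is of first order with coefficients $O(\delta)$. The whole second term has norm $O(A\delta X)$.
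3. The third term equals $\chi(Z+\Pi\mathcal Lu)+(1-\chi)\Pi\mathcal Lu-\Pi\mathcal L(1-\chi)u$. Its norm is $O((\delta+A^{-1})Y)$.

Hence

$$
\|\langle x/A\rangle F\|_2\lesssim\delta|\eta'|+(A^{-1}+A\delta)X .
$$

The orthogonality conditions also give $|\langle v,\xi_j\rangle|\lesssim(\delta+A^{-1})Y$.

Now take the Fourier transform in time. For each $\lambda$, the transform $\hat v$ is compactly supported in $x$ and solves $(\mathcal M+i\lambda)\hat v=-\hat F$, so it belongs to $H^2$. Apply Eq. (16), the inequality $\|\hat F\|_1^2\lesssim A\|\langle x/A\rangle\hat F\|_2^2$, and Plancherel's theorem. The cutoffs are removed using Eq. (11) and $Y\lesssim\delta$. The result is

$$
\int_0^\tau Y^2dt\lesssim A\delta^2+(A^{-1}+A^3\delta^2)\int_0^\tau X^2dt . \tag{17}
$$

### D. Convergence

Insert Eq. (17) into Eq. (15), fix $A$ large, and then take $\delta_0$ small. This gives $\int_0^\infty X^2dt\le C\delta^2$, and Eq. (10) follows from Eq. (11).

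By Eq. (13), $\dot\beta$ and $\dot p$ are integrable, so $\beta$ and $p$ converge. Equation (12) shows that $\frac d{dt}Y^2$ is bounded. As $Y^2$ is integrable, $Y\to0$. It follows that $m_4\to0$, and the $H^1$ bound on $u$ gives $u\to0$ locally uniformly. This completes the proof of Theorem 2.

### E. Beyond the first threshold

For $|\epsilon|>\epsilon_1$, the remainder defined in Sec. V A no longer satisfies Eq. (10).

Let $\lambda$ be the frequency of an internal mode. The transposed operator has an exponentially decaying eigenfunction $\xi$ with eigenvalue $-i\lambda$, and $\xi$ is orthogonal to $e_1,\dots,e_4$. Choose $u_0\in H^1$ with $\langle u_0,\xi\rangle\ne0$. After subtracting a combination of the $e_k$ and normalising, we may assume $\langle u_0,\xi_j\rangle=0$ for all $j$ and $\|u_0\|_{H^1}=1$.

Take $\psi(0)=Q+\delta u_0$. Equations (12) and (13) hold for every $\epsilon$, and they give

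$$
\frac d{dt}\langle u,\xi\rangle=-i\lambda\langle u,\xi\rangle+O(\delta^2).
$$

Thus $|\langle u,\xi\rangle|\ge c\delta$ for $t\le c/\delta$, with some $c>0$. For any $R$,

$$
|\langle u,\xi\rangle|\le C_RY+C\delta\|\xi\|_{L^2(|x|>R)} .
$$

Taking $R$ large, we find $Y\ge c'\delta$ on this time interval. Therefore $\int_0^\infty Y^2dt\ge c''\delta$, which contradicts Eq. (10) as $\delta\to0$.

## VI. Conclusion

We have shown that a chiral soliton with $0<|\epsilon|<\epsilon_1$ sheds any small finite-energy perturbation and converges locally to a soliton of definite width and velocity. The critical coupling corresponds to $10<|a_1|N/\hbar<11$. The gauge field is essential to this behaviour: it removes the edge resonance of the Gross-Pitaevskii soliton, for which the same statement is false.

Above the critical coupling the soliton remains orbitally stable, but it carries internal modes, whose number grows as $|\epsilon|^{1/3}$. We have not decided whether asymptotic stability holds, in a form weaker than Eq. (10), for $|\epsilon|\ge\epsilon_1$. Above the threshold this would require an analysis of the nonlinear radiation damping of the internal modes.

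## Appendix A: The first threshold

By definition, $\epsilon_1$ is the infimum of $h_0/b$ over the elements of $\mathcal H_0$ with $b>0$. It suffices to consider real, finitely supported sequences in Eq. (8).

For the upper bound, take $(r_2,r_3,r_5,r_7)=(4,5,-2,1)$ with all other entries zero. Then $b=18$ and

$$
h_0=144+130+\tfrac{44}7+\tfrac{10}9+\tfrac{384}7+40+\tfrac{84}{13}+\tfrac{144}{17}<392 .
$$

Hence $\epsilon_1<22$.

For the lower bound, set $k_m=4/d_m-2/[m(m+1)]$. Then $k_{n-1}+k_n=4n^2/(d_{n-1}d_n)$ and $k_2=2/3$, so

$$
b=\tfrac23r_2r_3+\sum_{m\ge3}k_mr_ms_m . \tag{A1}
$$

Completing squares gives

$$
h_0-20b=9r_2^2-\tfrac{40}3r_2r_3+\sum_{m\ge3}\big[\tilde q_mr_m^2+\alpha_m(s_m-t_mr_m)^2\big],
$$

where $t_m=10k_m/\alpha_m$ and $\tilde q_m=q_m-100k_m^2/\alpha_m$. The first coefficients are as follows.

| $m$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $q_m$ | 26/5 | 2 | 11/7 | 13/10 | 10/9 |
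| $\alpha_m$ | 24/7 | 40/9 | 60/11 | 84/13 | 112/15 |
| $k_m$ | 7/30 | 11/90 | 8/105 | 11/210 | 29/756 |
| lower bound for $\tilde q_m$ | 3.61 | 1.66 | 1.46 | 1.25 | 1.09 |

Also $t_4=0.275$ and $0<t_6<0.082$. For $m\ge8$, the bounds $0<k_m<4/d_m$ and $\alpha_m>m$ give $\tilde q_m>q_m/2$.

Apply the Cauchy-Schwarz inequality to $r_5=(s_6-t_6r_6)+t_6r_6-r_7$. Since $\frac{13}{84}+\frac{0.082^2}{1.25}+\frac1{1.09}<\frac1{0.92}$, we get

$$
\alpha_6(s_6-t_6r_6)^2+\tilde q_6r_6^2+\tilde q_7r_7^2\ge0.92\,r_5^2 .
$$

Next apply it to $r_3=(s_4-t_4r_4)+t_4r_4-r_5$. Since $\frac9{40}+\frac{0.275^2}{1.66}+\frac1{2.38}<\frac1{1.44}$, we get

$$
\alpha_4(s_4-t_4r_4)^2+\tilde q_4r_4^2+(\tilde q_5+0.92)r_5^2\ge1.44\,r_3^2 .
$$

Discarding the other nonnegative terms leaves

$$
h_0-20b\ge9r_2^2-\tfrac{40}3r_2r_3+5.05\,r_3^2\ge0,
$$

because $9\times5.05>(20/3)^2$. All the numerical inequalities are strict, so they persist when $20$ is increased slightly. Hence $\epsilon_1>20$.

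## Appendix B: Strong coupling

Let $\epsilon=L^3\to\infty$. The number $\mathsf n(\epsilon)$ is the negative index of the five-diagonal matrix $h_0-\epsilon b$ in Eq. (8). Cutting the index set at one place is a perturbation of rank at most four, and changes the negative index by at most four. We cut at $y_0L$ and $y_1L$, for fixed $0<y_0<y_1$. The first piece contributes at most $y_0L$.

On the middle piece put $y=m/L$. After division by $L$, the diagonal and the two off-diagonals converge uniformly to $2y$, $-2y^{-2}$ and $y$. The associated symbol is

$$
\Sigma(y,\theta)=4\cos\theta\,(y\cos\theta-y^{-2}),\qquad0\le\theta\le\pi .
$$

For band matrices with such continuously varying entries, the eigenvalue counting measure divided by $L$ converges weakly to the image of $dy\,d\theta/\pi$ under the symbol. This is the Kac-Murdock-Szegő theorem [15], which follows by comparing traces of powers. The zero set of $\Sigma$ has measure zero, so the middle piece contributes

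$$
\frac L\pi\,\big|\{(y,\theta):y_0<y<y_1,\ 0<\cos\theta<y^{-3}\}\big|+o(L).
$$

On the last piece, Eq. (A1) and $k_m=O(m^{-2})$ give

$$
h_0-\epsilon b\ge\sum_m\Big[\frac m2s_m^2+\Big(\frac4m-\frac{C\epsilon^2}{m^5}\Big)r_m^2\Big].
$$

The coefficient of $r_m^2$ is positive for $m>C'\epsilon^{1/2}$. Divide the indices between $y_1L$ and $C'\epsilon^{1/2}$ into $O(\log\epsilon)$ dyadic blocks $n\le m<2n$. Up to a perturbation of bounded rank, the form on such a block is at least

$$
\tfrac n2|\mathsf Ar|^2-C\epsilon^2n^{-5}|r|^2 .
$$

Here $\mathsf A$ is the $n\times n$ matrix with ones on its two off-diagonals, whose eigenvalues are $2\cos[\pi l/(n+1)]$ for $1\le l\le n$. Each block thus has $O(1+\epsilon n^{-2})$ negative directions. The last piece contributes $O(Ly_1^{-2}+\log\epsilon)$.

Letting $L\to\infty$, and then $y_0\to0$ and $y_1\to\infty$, we obtain

$$
\frac{\mathsf n(\epsilon)}{L}\to\frac1\pi\int_0^{\pi/2}(\cos\theta)^{-1/3}d\theta=\frac{\Gamma(1/3)}{2\sqrt\pi\,\Gamma(5/6)} .
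$$

In particular, there are infinitely many thresholds.

## Appendix C: Proof of the lemma

By conjugation we may assume $\lambda\ge0$. Put $F=(\mathcal M+i\lambda)v$ and $g_\pm=v_1\pm iv_2$. Then

$$
-g_\pm''+(1\mp\lambda)g_\pm=G_\pm,\qquad|G_\pm|\lesssim|F|+Q^2(|v|+|v'|)+Q\int Q|v| .
$$

Let $g$ be either component, with source $G$. Let $\mu$ be any root of the corresponding equation $\mu^2=1\mp\lambda$ with $\operatorname{Re}\mu\ge0$. Since $g$ has compact support,

$$
(g'+\mu g)(x)=\int_x^\infty e^{-\mu(s-x)}G(s)\,ds,\qquad(g'-\mu g)(x)=-\int_{-\infty}^xe^{-\mu(x-s)}G(s)\,ds . \tag{C1}
$$

When $\mu$ is imaginary, both of its signs are allowed.

*Large $\lambda$.* Set $E_\pm=|g_\pm'|+|1\mp\lambda|^{1/2}|g_\pm|$. Equation (C1) gives

$$
E_+(x)\le2\int_x^\infty|G_+|,\qquad\|E_-\|_1\lesssim\lambda^{-1/2}\|G_-\|_1 .
$$

Gronwall's inequality, with the integrable coefficient $Q^2$, turns the first bound into

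$$
\|E_+\|_\infty\lesssim\|F\|_1+\|E_-\|_1+\lambda^{-1/2}\|E_+\|_\infty .
$$

The second bound gives

$$
\|E_-\|_1\lesssim\lambda^{-1/2}\big(\|F\|_1+\|E_+\|_\infty+\|E_-\|_1\big).
$$

For large $\lambda$ these imply $\|v\|_\infty\lesssim\|E_+\|_\infty+\|E_-\|_1\lesssim\|F\|_1$, which proves Eq. (16).

*Bounded $\lambda$.* Suppose that Eq. (16) fails. Then there are $\lambda_n\to\lambda$ and $v_n$ such that

$$
\|Q^{1/4}v_n\|_2+\|Q^{1/4}v_n'\|_2=1,
$$

while the right-hand side of Eq. (16) tends to zero.

The sources $G_{\pm,n}$ are bounded in $L^1$. By Eq. (C1), $v_n'$ is bounded in $L^\infty$. Hence $|v_n|\lesssim\langle x\rangle$, and $v_n''$ is locally bounded in $L^1$. By Helly's theorem, along a subsequence, $v_n\to v$ locally uniformly and $v_n'\to v'$ almost everywhere. Dominated convergence shows that

$$
v\ne0,\qquad(\mathcal M+i\lambda)v=0,\qquad\langle v,\xi_j\rangle=0\quad(j=1,\dots,4).
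$$

Moreover, $G_{\pm,n}\to G_\pm$ in $L^1$ with $G_\pm=O(Q)$, so Eq. (C1) passes to the limit. If $\mu\ne0$, it shows that $g$ and $g'$ decay exponentially. If $\mu=0$, it shows that $g'$ decays exponentially, so that $g$ is bounded. Thus $v\in H^2$ when $\lambda\ne1$, and $v$ is bounded when $\lambda=1$.

Finally, $k=(\mathcal L+i\lambda)v$ belongs to $\ker\mathcal L$. If $\lambda=0$, then $v\in\ker\mathcal L^2$. If $\lambda>0$, then $v-k/(i\lambda)$ solves the Bogoliubov-de Gennes equations, and it vanishes by parts (ii)–(iv) of Theorem 1. In both cases $v$ is a combination of $e_1,\dots,e_4$. The invertibility of (5) now forces $v=0$, a contradiction.
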